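\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Invariant measures for Lipschitz flux]
{Invariant measures for stochastic parabolic-hyperbolic equations with Lipschitz flux: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Espitia, Frid and Marroquin asserts that a stochastic parabolic-hyperbolic equation with Lipschitz coefficients has a unique invariant measure under a weighted non-degeneracy condition. We give a short proof of uniqueness under a weaker condition. The existence assertion is false as stated, and we construct a counterexample. We also give a short proof of existence when the non-degeneracy persists at large values of the solution.
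\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper concerns the invariant measures of
\begin{equation}\label{eq}
du+\dv f(u)\,dt-D^2:A(u)\,dt=dJ,\qquad J(t,x)=\sum_{k\ge1}g_k(x)B_k(t).
\end{equation}
Here $f:\R\to\R^N$ and $A:\R\to\R^{N\times N}$ are Lipschitz and $C^2$. We write $b=f'$ and $a=A'$, and $a$ is symmetric and nonnegative. The $B_k$ are independent Brownian motions, the $g_k$ have mean value zero, and $\sum_k\|g_k\|_{C^2}^2<\infty$.

Fix $\lambda_1,\dots,\lambda_P\in\R^N$, independent over $\Z$, and put $\beta_n=\sum_jn_j\lambda_j$ for $n\in\R^P$. The noise and the data are almost periodic, with frequencies in $\{\beta_n:n\in\Z^P\}$. The state space, called $L^1(\mathbb G_{*N})$ in \cite{EFM}, is the completion of the trigonometric polynomials with these frequencies, the norm being the mean value of $|u|$. We denote the transition semigroup by $P_t$. The mean value of $u$ is conserved, so uniqueness of an invariant measure is understood with the mean prescribed. As usual we take it to be zero, and call the resulting subspace $L^1_0$.

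\subsection{Main results}
The main theorem of Espitia, Frid and Marroquin \cite[Theorem~1.2]{EFM} states that $P_t$ has exactly one invariant probability measure if, for some $\nu\in(1,2)$ and $\kappa\in(0,1)$,
\begin{equation}\label{NDC}
\sup_{\alpha,\beta}\int_\R
\frac{\delta\,(a(\xi)\beta\cdot\beta+\delta)}
{(a(\xi)\beta\cdot\beta+\delta)^2+\delta^\nu|b(\xi)\cdot\beta+\alpha|^2}\,
\frac{d\xi}{1+\xi^2}\le C\delta^\kappa\qquad(\delta>0).
\end{equation}
The supremum is over $\alpha\in\R$ and $\beta=\beta_n/|n|$, $n\in\Z^P\setminus\{0\}$.

We do not prove this statement in full, because its existence half is false. We prove the uniqueness half in full, prove existence under an additional hypothesis, and show that some such hypothesis is needed.

For $\omega=(\alpha,n)\in\R^{1+P}$ let
\[
s(\omega,\xi)=|\alpha+b(\xi)\cdot\beta_n|^2+a(\xi)\beta_n\cdot\beta_n .
\]
We use only the following consequence of \eqref{NDC} (see Lemma~\ref{L:red}):
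\begin{equation}\label{ND}
\text{for every }\omega\ne0,\qquad s(\omega,\xi)>0\quad\text{for a.e.\ }\xi\in\R .
\end{equation}

\begin{theorem}[Uniqueness]\label{T:U}
Under \eqref{ND}, and in particular under \eqref{NDC}, $P_t$ has at most one invariant probability measure on $L^1_0$.
\end{theorem}

\begin{theorem}[Existence]\label{T:E}
Assume \eqref{ND}. Then $P_t$ has an invariant probability measure on $L^1_0$ in each of the following cases.
\begin{enumerate}
\item[(i)] Some solution in $L^1_0$ satisfies $\liminf_{t\to\infty}t^{-1}\int_0^t\E\|u\|_r<\infty$ for some $r>1$.
\item[(ii)] $f''$ is bounded, and there are $\ell,c>0$ such that
\begin{equation}\label{U}
\int_{y}^{y+\ell}s(\omega,\xi)\,d\xi\ge c|\omega|^2\qquad\text{for all }y\in\R,\ \omega\in\R^{1+P}.
\end{equation}
\end{enumerate}
\end{theorem}

Given \eqref{ND}, condition \eqref{U} holds, for instance, if $b$ and $a$ have a common period, or if $a$ is uniformly positive definite outside a bounded set.

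\begin{theorem}[Non-existence]\label{T:C}
For $N=P=1$ there are smooth Lipschitz functions $f,A$, with $a>0$, satisfying \eqref{NDC}, and two periodic $C^2$ functions $g_1,g_2$ of mean zero, such that every solution of \eqref{eq} satisfies
\begin{equation}\label{escape}
\int_0^\infty\E\,e^{-\|u(t)\|_1/2}\,dt<\infty .
\end{equation}
Here $\|u\|_1$ is the integral of $|u|$ over one period. Consequently $P_t$ has no invariant probability measure.
\end{theorem}

\subsection{Earlier works}
Invariant measures were obtained for the inviscid Burgers equation in \cite{EKMS}, for multidimensional conservation laws by Debussche and Vovelle \cite{DV}, and for parabolic-hyperbolic equations by Chen and Pang \cite{CPa}. The non-degeneracy conditions of the last two papers carry no weight and exclude Lipschitz coefficients. The weight $(1+\xi^2)^{-1}$ appears in \cite{EFM1,EFM}.

The proofs in \cite{DV,CPa,EFM1,EFM} decompose the kinetic equation and seek a bound for $\E\int_0^T\|u\|_{W^{s,q}}\,dt$ that is linear in $T$. That bound is used for uniqueness as well as for existence. By Theorem~\ref{T:C} it does not follow from \eqref{NDC}. The gap is in \cite[Appendix~A]{EFM}. Inserting the weight by the Cauchy--Schwarz inequality replaces $\|u\|_1$ by $\|u\|_1+\frac13\|u\|_3^3$. In the term called $u^\flat$ there, this quantity is integrated over $[0,T]$ and can no longer be absorbed. The missing ingredient is thus a third moment that stays bounded on time average. By Theorem~\ref{T:E}(i), any moment of order $r>1$ would do.

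From \cite{DV} we keep the idea that a long period of small noise brings all solutions close to zero. Our proof of this fact uses one energy estimate and Plancherel's theorem. It needs no stochastic averaging lemma, no fractional regularity and no rate in the non-degeneracy condition. Uniqueness then follows without a long-time estimate, since invariance itself supplies the recurrence.

The other borrowed ideas are these. The substitution $w=u-J$ is from \cite{K}, the reduction to a torus from \cite{Pv}, and the kinetic function from \cite{LPT}. Our $H^{-1}$ bound is a quantitative form of Murat's lemma \cite{Mu}. Decay without noise is due to Chen and Perthame \cite{CPe}. For existence we use Szarek's abstract criterion \cite{Sz} in place of the Krylov--Bogoliubov theorem. The correctors in the counterexample follow the perturbed test function method of homogenization (see, e.g., \cite{Ev}).

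\subsection{Plan of the paper}
Section~\ref{S:2} passes to the torus and recalls the facts that define $P_t$. Theorems~\ref{T:U}, \ref{T:E} and~\ref{T:C} are proved in Sections~\ref{S:3}, \ref{S:4} and~\ref{S:5}, respectively. The well-posedness theory of \cite{EFM} on the Bohr compact is neither used nor reproved.

\section{Reduction to the periodic case}\label{S:2}

\begin{lemma}\label{L:red}
Condition \eqref{NDC} implies \eqref{ND}, and \eqref{ND} implies that $\lambda_1,\dots,\lambda_P$ are linearly independent over $\R$.
\end{lemma}

\begin{proof}
The first fraction in \eqref{NDC} is continuous in $\beta$ and at most $1$. Rational directions are dense, so \eqref{NDC} holds for $\beta=\beta_n$ with any unit vector $n\in\R^P$. The fraction equals $1$ on the set where $s((\alpha,n),\xi)=0$. Letting $\delta\to0$ shows that this set is null. This proves \eqref{ND}, the case $n=0$ being trivial. Taking $\omega=(0,n)$ in \eqref{ND} gives $\beta_n\ne0$ for $n\ne0$.
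\end{proof}

The functions $\lambda_j\cdot x$ can therefore be completed to linear coordinates on $\R^N$. Our data are periodic in the first $P$ coordinates and independent of the others, and \eqref{eq} keeps its form. So in Sections~\ref{S:3} and~\ref{S:4} we assume that $P=N$, $\beta_n=n$ and $x\in\T^N=\R^N/\Z^N$.

As in \cite{EFM}, the periodic solutions are those of Debussche, Hofmanov\'a and Vovelle \cite[Theorem~2.7 and Section~6]{DHV}, extended to $L^1$ data by continuity. We use the following properties.
\begin{enumerate}
\item[(S1)] Solutions are adapted and continuous in $L^1$. They satisfy \eqref{eq} in distributions and can be restarted at any time. For two solutions driven by the same noise, $\|u(t)-v(t)\|_1$ is a.s.\ nonincreasing.
\item[(S2)] For smooth data, $u$ is the limit in $L^1(\Omega\times(0,T)\times\T^N)$, as $\delta\to0$, of the solutions obtained by replacing $a$ with $a+\delta I$. These lie in $L^2(\Omega\times(0,T);H^1)$. They obey It\^o's formula for $C^2$ functions with bounded second derivative \cite[Proposition~A.1]{DHV}.
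\end{enumerate}
In \cite{DHV} the contraction is stated in expectation. Together with conservation of mass, it shows that ordered data give ordered solutions. Comparison with the solutions starting from $u_0\wedge v_0$ and $u_0\vee v_0$ then gives the pathwise form, as in \cite{CT}. The theory of \cite{DHV}, on which \cite{EFM} also relies, asks that $\sqrt a$ be H\"older continuous with exponent above $1/2$. This enters our arguments only through (S1) and (S2), and it holds in our counterexample.

We write $\bar b=(1,b)$. For the approximations in (S2), with $\delta\le1$, we set
\[
V=(a(u)+\delta I)\nabla u,\qquad D=V\cdot\nabla u .
\]
Since $a$ is bounded, $|V|^2+|a(u)\nabla u|^2\le CD$. No constant below depends on $\delta$.

\section{Uniqueness of the invariant measure}\label{S:3}

Let $\Omega_T$ be the event that $\|J(t)\|_{H^1}\le1/T$ for all $t\le T$. It has positive probability, because a centered Gaussian measure on the separable Banach space $C([0,T];H^1)$ charges every ball about the origin.

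Let $K_{M,\ve}$ be the open $\ve$-neighborhood, in $L^1_0$, of the smooth functions of mean zero with $L^2$ norm at most $M$. These sets increase to $L_0^1$ as $M\to\infty$.

\begin{proposition}\label{P:decay}
Assume \eqref{ND}. Given $M,\ve>0$, there is $T\ge1$ such that, for each $u_0\in K_{M,\ve}$,
\[
\frac1T\int_0^T\|u(t)\|_1\,dt\le2\ve\qquad\text{a.s.\ on }\Omega_T .
\]
\end{proposition}

\begin{proof}
By (S1) and (S2), it suffices to obtain the bound $\ve$ for the viscous approximations, with $u_0$ smooth and $\|u_0\|_2\le M$. We argue pathwise on $\Omega_T$. Constants may depend on $M$, but not on $T\ge1$.

\emph{Step 1.} The function $w=u-J$ satisfies $w_t=\dv(V-f(u))$. Since $\int f(u)\cdot\nabla u\,dx=0$,
\[
\frac12\frac{d}{dt}\|w\|_2^2+\int D\,dx=\int(V-f(u))\cdot\nabla J\,dx
\le\frac12\int D\,dx+\frac CT(1+\|w\|_2^2).
\]
Gronwall's inequality gives
\begin{equation}\label{energy}
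\sup_{t\le T}\|u(t)\|_2^2+\int_0^T\!\!\int D\,dx\,dt\le C_M .
\end{equation}

\emph{Step 2.} Put $\chi=\one_{0<t<T}(\one_{u>\xi}-\one_{0>\xi})$. For $\psi\in C_c^1(\R)$ consider the bounded fields on $\R\times\T^N$
\[
F=\int\psi\,\bar b\,\chi\,d\xi,\qquad
\tilde F=\one_{0<t<T}\int_J^u\psi(\xi-J)\,\bar b(\xi)\,d\xi .
\]
We have $|F-\tilde F|\le C_\psi|J|$. For $0<t<T$ the chain rule gives
\[
\dv_{t,x}\tilde F=\dv(\psi(w)V)-\psi'(w)(D-V\cdot\nabla J)+O(|\nabla J|).
\]
Hence $\dv_{t,x}F=\dv_{t,x}E+m$ on $\R\times\T^N$, where the measure $m$ includes the jumps at $t=0$ and $t=T$. By \eqref{energy}, the $L^2$ norm of $E$ and the total variation of $m$ are at most $C_\psi$.

Let $\varphi=(1-\Delta_{t,x})^{-1}\dv_{t,x}F\in H^1$. The gradient of the Bessel kernel is integrable, so $\varphi$ is continuous and $|\varphi|\le C_\psi$. Testing with $\varphi$ gives $\|\varphi\|_{H^1}^2\le C_\psi(\|\varphi\|_{H^1}+1)$. Thus
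\begin{equation}\label{Hm1}
\|\dv_{t,x}F\|_{H^{-1}}\le C_\psi,\qquad
\Big\|\dv\int\psi\,a\,\chi\,d\xi\Big\|_{L^2}\le C_\psi .
\end{equation}
The second bound holds because that divergence equals $\one_{0<t<T}\,\psi(u)a(u)\nabla u$.

\emph{Step 3.} Take the Fourier transform in $(t,x)$, with dual variables $(\tau,n)\in\R\times\Z^N$. Let $\omega=(\tau,n)/|(\tau,n)|$, and let $\|\cdot\|_*$ be the $L^2$ norm over $\{n\ne0\}$, where $|(\tau,n)|\ge1$. Apply the first bound of \eqref{Hm1} to each component of $\psi\bar b$ and the second to $\psi$. This gives the case $j=1$ of
\begin{equation}\label{powers}
\Big\|\int\psi(\xi)\,s(\omega,\xi)^j\,\hat\chi\,d\xi\Big\|_*\le C_{\psi,j},\qquad j\ge1 .
\end{equation}
The other cases follow, because $s^{j-1}$ is a polynomial in $\omega$ whose $C^1$ coefficients can be absorbed into $\psi$.

Fix $S>\sup_{|\omega|=1,\,\xi}s$ and let $r_k=(1-s/S)^k$. By \eqref{ND} and Dini's theorem on the unit sphere,
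\[
e_k^2:=\sup_{|\omega|=1}\int\psi^2r_k^2\,d\xi\longrightarrow0\qquad(k\to\infty).
\]
Now write $1=(1-r_k)+r_k$. The first part is a linear combination of the powers in \eqref{powers}. For the second we use the Cauchy--Schwarz inequality and $\|\chi\|_2^2=\int_0^T\|u\|_1\,dt\le C_MT$. We obtain
\[
\Big\|\int\psi\,\hat\chi\,d\xi\Big\|_*\le C_{\psi,k}+e_k\sqrt{C_MT}.
\]
The left side is the $L^2((0,T)\times\T^N)$ distance between $\int_0^u\psi$ and its spatial mean. Choose $0\le\psi\le1$ with $\psi=1$ on $[-R,R]$, so that $|u-\int_0^u\psi|\le u^2/R$. Since $u$ has mean zero,
\[
\frac1T\int_0^T\|u\|_1\,dt\le\frac{2C_M}R+e_k\sqrt{C_M}+\frac{C_{\psi,k}}{\sqrt T}.
\]
It remains to take $R$, then $k$, then $T$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:U}]
Let $\mu,\mu'$ be invariant. Let $u,v$ be driven by the same noise, with initial laws $\mu,\mu'$. By (S1), $\|u(t)-v(t)\|_1$ decreases to a limit $d$. Fix $M,\ve$, and let $E_n$ be the event that $u(n)$ and $v(n)$ both lie in $K_{M,\ve}$. Proposition~\ref{P:decay}, applied from time $n$, gives
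\[
\PP(d\le4\ve\mid\mathcal F_n)\ge\PP(\Omega_T)\one_{E_n}.
\]
By L\'evy's zero-one law, $d\le4\ve$ a.s.\ on $\limsup_nE_n$. By invariance, this event has probability at least $\mu(K_{M,\ve})+\mu'(K_{M,\ve})-1$. Letting $M\to\infty$ and then $\ve\to0$ gives $d=0$ a.s. Hence $\mu=\mu'$.
\end{proof}

\section{Existence of an invariant measure}\label{S:4}

We recall \cite[Proposition~2.1]{Sz}. Let $\Pi$ be a Feller kernel on a complete separable metric space, and let $z$ be a point. Suppose that $\{\Pi^n\varphi\}_n$ is equicontinuous at $z$ for every bounded Lipschitz $\varphi$. Suppose also that, for each neighborhood $O$ of $z$, there is $x$ with $\limsup_nn^{-1}\sum_{i=1}^n\Pi^i(x,O)>0$. Then $\Pi$ has an invariant probability measure.

\begin{proof}[Proof of Theorem~\ref{T:E}]
(i) Fix $\ve>0$ and let $O=\{\|v\|_1<4\ve\}$. By truncation and mollification, any subset of $L^1_0$ that is bounded in $L^r$ lies in some $K_{M,\ve}$. So, for a suitable $M$,
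\[
\limsup_{t\to\infty}\frac1t\int_0^tP_\tau(u_0,K_{M,\ve})\,d\tau>0 .
\]
By Proposition~\ref{P:decay}, $T^{-1}\int_0^TP_\tau(v,O)\,d\tau\ge\PP(\Omega_T)/2$ for every $v\in K_{M,\ve}$. The displayed inequality therefore also holds with $O$ in place of $K_{M,\ve}$.

Let $\Pi=\int_0^\infty e^{-t}P_t\,dt$. Its powers do not increase Lipschitz constants, by (S1). Markov's inequality for the Poisson law gives $\sum_{i=1}^n\Pi^i\ge\frac12\int_0^{n/2}P_t\,dt$. So the criterion applies with $z=0$, and $\Pi$ has an invariant measure $\mu$. For bounded continuous $\varphi$, the function $m(t)=\la\mu,P_t\varphi\ra$ satisfies $m(t)=\int_t^\infty e^{t-\tau}m(\tau)\,d\tau$. Hence $m'=0$, and $\mu$ is invariant for $P_t$.

(ii) We check (i) for $u_0=0$ and $1<r<1+1/N$. By Fatou's lemma we may work with the viscous approximations. It\^o's formula for $\|u\|_2^2$ gives
\begin{equation}\label{diss}
\E\int_0^T\!\!\int D\,dx\,dt\le CT .
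\end{equation}

The quadratic form $s(\cdot,\xi)$ has the bounded matrix $\mathsf S=\bar b\otimes\bar b+\operatorname{diag}(0,a)$. By \eqref{U} there is a smooth $\ell$-periodic $\theta\ge0$, vanishing near $\ell\Z$, for which the matrices $\mathsf M_j=\ell^{-1}\int_{j\ell}^{(j+1)\ell}\theta\,\mathsf S\,d\xi$ are uniformly positive definite. Given a coordinate vector $e\in\R^{1+N}$, set
\[
z=(z_0,\tilde z)=\theta\,\mathsf M_j^{-1}e\quad\text{on }[j\ell,(j+1)\ell],\qquad\psi=z\cdot\bar b .
\]
Then $z$, $\psi$ and $\psi'$ are bounded, and
\[
ue+O(1)=\int_0^u\mathsf Sz\,d\xi=\int_0^u\psi\,\bar b\,d\xi+\int_0^u(0,a\tilde z)\,d\xi .
\]
Take the space-time divergence on the cube $Q_i=(i,i+1)\times(0,1)^N$. By It\^o's formula, the right side gives
\[
\dv(\psi(u)V)+\partial_t\int_i^t\psi(u)\,dJ+\psi'(u)\Big(\frac12\sum_kg_k^2-D\Big)+\tilde z(u)\cdot a(u)\nabla u .
\]
Thus each first derivative of $u$ in $(t,x)$ has the form $\dv_{t,x}E+m$, with
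\[
\E\big(\|E\|_{L^2(Q_i)}+\|m\|_{L^1(Q_i)}\big)\le C\Big(1+\E\int_{Q_i}D\Big).
\]
Every $\varphi\in L^{r'}(Q_i)$ of mean zero is the divergence of a field $\Phi\in W_0^{1,r'}(Q_i)$ of norm at most $C\|\varphi\|_{r'}$ \cite{Bo}. As $r'>N+1$, this norm controls $\|\nabla\Phi\|_2+\|\Phi\|_\infty$. Since $u$ has mean zero, duality yields $\E\|u\|_{L^r(Q_i)}\le C(1+\E\int_{Q_i}D)$. Summing over $i$ and using \eqref{diss} gives (i).
\end{proof}

\section{An equation without invariant measure}\label{S:5}

Rapidly oscillating noise replaces the flux by a Gaussian average of it. We choose a flux for which this average can be given either sign, at every level of $u$, by adjusting the variance. The noise then drives mass to the right on one half of the circle and to the left on the other half. An exponential supermartingale will show that the mass piles up without bound.

\subsection{The profile of the flux}
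Write $\phi_\sigma(c)=\E\,\phi(c+\sigma\mathcal N)$, where $\mathcal N$ is standard normal.

\begin{lemma}\label{L:phi}
There is an even trigonometric polynomial $\phi$ such that, for each $c\in\R$ and each sign, $\pm\phi_\sigma(c)\ge4$ for some $\sigma\in[0,80]$.
\end{lemma}

\begin{proof}
Let $\varsigma_n=1$ for $n=1,2,3,4$ and $\varsigma_n=-1$ for $n=5,10,15,20$. Summing over these eight indices, put $\phi(c)=\sum_n\varsigma_ne^{4(800n^2-n^4)}\cos nc$. If $j$ is one of the indices and $\sigma^2=16(400-j^2)$, then
\[
\phi_\sigma(c)=e^{4j^4}\sum_n\varsigma_ne^{-4(n^2-j^2)^2}\cos nc,
\qquad
\varsigma_j\phi_\sigma(c)\ge e^{4j^4}(\cos jc-7e^{-4}).
\]
Two of the points $0,c,\dots,4c$ are within $2\pi/5$ of each other modulo $2\pi$. Hence $\cos jc>0.3$ for some $j\in\{1,2,3,4\}$. The same argument applied to $5c$ gives such a $j$ in $\{5,10,15,20\}$. Finally, $0.3e^4-7>4$.
\end{proof}

\subsection{The cell problem}

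\begin{lemma}\label{L:cell}
There are $\eta\in(0,1)$, $k,R,C_0\ge1$ and $\zeta\in C_c^\infty(\{X\in\R^2:|X|<2R\})$ with the following property. For each $c\in\R$ and each sign there are smooth functions $\gamma(z)\in\R^2$, $Y(z,X)$ and $q(z,X)$, for $0\le z\le1$ and $|X|\le2R$, such that:
\begin{enumerate}
\item[(a)] their $C^3$ norms are at most $C_0$;
\item[(b)] $\gamma$ and $Y$ vanish near $z=0,1$, and $q$ vanishes at $z=0,1$;
\item[(c)] with $\cL=\zeta^2\Delta_X-X\cdot\nabla_X$ and
\[
\cR=q_z-k^2\cL Y+\tfrac12\big|\gamma-\sqrt2\,k\zeta\nabla_XY\big|^2,
\]
we have, for all $p\in\R$,
\begin{equation}\label{cell}
\cR\mp\eta\,\phi(c+p)-(p-q)(p-Y_z)\le-2\eta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the upper sign; for the other, replace $\phi$ by $-\phi$. Take $\sigma$ from Lemma~\ref{L:phi}. Fix $\theta,\theta_1\in C_c^\infty((0,1);[0,1])$, independent of $c$, with $\theta_1=1$ on the support of $\theta$, and with $\theta=1$ on a set so large that
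\[
m:=\int_0^1\phi_{\sigma\theta(z)}(c)\,dz\ge3 .
\]
Let $0\le\zeta\le1$, with $\zeta=1$ for $|X|\le R$. For $y\in\R^2$ put
\[
\Xi(y,X)=\int_0^1\Big[\phi_{|y|\sqrt{1-\tau^2}}(c+\tau\,y\cdot X)-\phi_{|y|}(c)\Big]\frac{d\tau}\tau .
\]
Since $\phi_\sigma$ is a smooth function of $\sigma^2$, $\Xi$ is smooth in $(c,y,X)$. It is periodic in $c$, it vanishes for $y=0$, and $|\Delta_X\Xi|\le|y|^2\|\phi''\|_\infty$. By Mehler's formula for the Ornstein--Uhlenbeck semigroup, with $\tau=e^{-t}$,
\[
(\Delta_X-X\cdot\nabla_X)\Xi=\phi_{|y|}(c)-\phi(c+y\cdot X).
\]
Now set $y(z)=\sigma\theta(z)(\cos kz,\sin kz)$ and $Z=y(z)\cdot X$, and define
\begin{gather*}
\gamma=-\sqrt2\,y'/k,\qquad
q=Z+\eta\int_0^z\big(\phi_{\sigma\theta(z')}(c)-m\big)\,dz',\\
Y=k^{-2}\big(-Z_z+\eta\,\Xi(y(z),X)-C_1R^{-2}\theta_1(z)|X|^2\big).
\end{gather*}
Here $C_1$ is a bound for $|\Delta_X\Xi|+|\gamma|^2$ that does not depend on $c,\eta,R,k$. Properties (a) and (b) are clear once $\eta,R,k$ are fixed.

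For fixed $R$ we have, uniformly in $c$,
\[
Y_z=Z+O_R(1/k),\qquad\gamma-\sqrt2\,k\zeta\nabla_XY=(1-\zeta)\gamma+O_R(1/k).
\]
Using $\cL Z_z=-Z_z$ and $\cL|X|^2=4\zeta^2-2|X|^2$, we find
\begin{align*}
\cR={}&\eta\,\phi(c+Z)-\eta m+\Big[\eta(1-\zeta^2)\Delta_X\Xi+\tfrac12(1-\zeta)^2|\gamma|^2\Big]\\
&+C_1R^{-2}\theta_1\,(4\zeta^2-2|X|^2)+O_R(1/k).
\end{align*}
The bracket is at most $C_1\theta_1\one_{|X|\ge R}$, so it is absorbed by the term in $|X|^2$. Given $\eta$, we can therefore choose $R$ and then $k$ so that
\[
\cR\le\eta\,\phi(c+Z)-3\eta+\eta^2,\qquad|Y_z-Z|\le\eta .
\]
Also $|q-Z|\le2\eta\|\phi\|_\infty$. The left side of \eqref{cell} is then at most
\[
-3\eta+C\eta^2+C\eta|p-Z|-|p-Z|^2\le-3\eta+C'\eta^2,
\]
where $C$ and $C'$ depend only on $\phi$. Any $\eta<\min(1,1/C')$ will do.
\end{proof}

\subsection{The coefficients}
Fix the constants of Lemma~\ref{L:cell}, and let $\la\xi\ra=(1+\xi^2)^{1/2}$. For a small $\ve\in(0,1/2)$ define
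\[
A(\xi)=\int_0^\xi\la\xi'\ra^{-10}\,d\xi',\qquad
f(\xi)=\eta\,\ve^2\la\xi\ra^{-8}\,\phi(\ve^{-1}\arsinh\xi).
\]
Both functions are smooth, bounded and Lipschitz. Moreover $A$ is odd and $f$ is even. For $j\in\Z$ put
\begin{gather*}
U_j=\sinh(\ve^2j),\qquad\ell_j=\ve\la U_j\ra,\qquad\rho_j=a(U_j)\ell_j^2=\ve^2\la U_j\ra^{-8},\\
A_j(p)=\frac{\ell_j}{\rho_j}\big(A(U_j+\ell_jp)-A(U_j)\big),\qquad
f_j(p)=\frac{f(U_j+\ell_jp)}{\rho_j},
\end{gather*}
and $d_j=A_j((U_{j+1}-U_j)/\ell_j)$. Let $\gamma_j^\pm,Y_j^\pm,q_j^\pm,\cR_j^\pm$ be given by Lemma~\ref{L:cell} with $c=\ve j$.

\begin{lemma}\label{L:glue}
If $\ve$ is small enough, then for both signs and all $j,p,z,X$,
\begin{equation}\label{glue}
\cR_j^\pm+d_j\mp f_j(p)-\big(A_j(p)-q_j^\pm-d_jz\big)\big(p-\partial_zY_j^\pm\big)\le-\eta .
\end{equation}
\end{lemma}

\begin{proof}
The function $r_j(p)=\la U_j+\ell_jp\ra/\la U_j\ra$ satisfies $r_j(0)=1$ and $|r_j'|\le\ve$, and
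\[
A_j'=r_j^{-10},\qquad f_j(p)=\eta\,r_j(p)^{-8}\,\phi\Big(\ve j+\int_0^pr_j^{-1}\Big).
\]
Also $0<(U_{j+1}-U_j)/\ell_j\le2\ve$. So $A_j(p)-p$, $f_j(p)-\eta\phi(\ve j+p)$ and $d_j$ tend to $0$ as $\ve\to0$, uniformly in $j$ and in $|p|\le p_0$, for any fixed $p_0$. In that range \eqref{glue} follows from \eqref{cell}.

For all $p$ we have $|f_j'|\le Cr_j^{-9}\le C(1+\ve|p|)A_j'$, and hence
\[
|f_j(p)|\le C+C(1+\ve|p|)|A_j(p)|,
\]
with $C$ independent of $j$ and $\ve$. Take $p_0$ large and then $\ve$ small. For $|p|\ge p_0$, monotonicity shows that $A_j(p)$ has the sign of $p$ and that $|A_j(p)|\ge p_0/2$. The left side of \eqref{glue} is then at most
\[
C+|A_j(p)|\big(C+C\ve|p|-|p|/4\big)\le C-p_0^2/16\le-\eta .\qedhere
\]
\end{proof}

Fix such an $\ve$. The sum $L=\sum_j1/\ell_j$ is finite. Divide $I=(0,L)$ into consecutive intervals $I_j=[x_j,x_{j+1})$ of length $1/\ell_j$, $j\in\Z$, and write $z=\ell_j(x-x_j)$ on $I_j$. On the circle $\R/2L\Z$ define $\Gamma(0)=\Gamma(L)=0$ and
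\[
\Gamma(x)=\sqrt{\rho_j}\,\gamma_j^+(z),\qquad\Gamma(x+L)=-\sqrt{\rho_j}\,\gamma_j^-(z)\qquad(x\in I_j).
\]
The $j$-th pieces have $C^3$ norm $O(\la U_j\ra^{-1})$, which is summable, so $\Gamma\in C^3$. We take $(g_1,g_2)=\Gamma'$, $B=(B_1,B_2)$ and $\lambda_1=1/(2L)$.

Condition \eqref{NDC} holds with $\kappa=1/20$. Indeed, its first fraction is at most
\[
\frac{\delta}{\lambda_1^2a+\delta}\le\Big(\frac{\delta}{\lambda_1^2a}\Big)^{\kappa}=C\delta^\kappa\la\xi\ra^{1/2}.
\]
Since $\sqrt a$ is bounded and Lipschitz, \cite{DHV} applies. Since $a>0$, the local non-degeneracy condition of \cite{GH}, which \cite{EFM} assumes for well-posedness, also holds on every bounded range of $\xi$.

\subsection{Proof of Theorem~\ref{T:C}}
By contraction it suffices to prove \eqref{escape} for $u_0=0$. Then $u$ has a periodic primitive $h$. We normalize it by $\int h\,dx=\int\Gamma\cdot B\,dx-\int_0^t\int f(u)\,dx\,dt'$. The process $h$ is adapted and continuous in $W^{1,1}$, and in distributions
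\begin{equation}\label{HJ}
dh=\big(A(u)_x-f(u)\big)\,dt+\Gamma\cdot dB .
\end{equation}

\emph{Step 1.} We work on $I$ and omit the superscript $+$. Let $X_j$ solve
\[
dX_j=-\rho_jk^2X_j\,dt+\sqrt{2\rho_j}\,k\,\zeta(X_j)\,dB,\qquad X_j(0)=0 .
\]
It stays in $\{|X|\le2R\}$ and has generator $\rho_jk^2\cL$. Let $H$ be continuous on $I$ with $H'=U_j$ on $I_j$. For $x\in I_j$ set
\[
v=h-H-Y_j(z,X_j),\qquad Q=A(U_j)+\frac{\rho_j}{\ell_j}\big(q_j(z,X_j)+d_jz\big).
\]
By Lemma~\ref{L:cell}(b) and the choice of $d_j$, both are continuous in $x$, and $Q$ is Lipschitz.

The increment of $H$ over $I_j$ is $\ve^{-1}\tanh(\ve^2j)$. So $H\ge|j|/(2\ve)-C$ on $I_j$, whereas $|U_j|+\ell_j\le2e^{\ve^2|j|}$. It follows that $e^{v-h}$ is Lipschitz on $I$, with a deterministic constant, and vanishes at both ends.

\emph{Step 2.} By It\^o's formula, $W=\int_Ie^v\,dx$ is the sum of a local martingale and a drift with density
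\[
-\int_IA(u)(e^v)_x\,dx+\sum_j\int_{I_j}e^v\big(\rho_j(\cR_j-\partial_zq_j)-f(u)\big)\,dx .
\]
To justify this, mollify \eqref{HJ} in $x$, apply It\^o's formula at each $x$, and integrate the viscous term by parts. By Step~1 there are no boundary terms. The mollification can be removed because $A$ and $f$ are bounded and $h$ is continuous in $W^{1,1}$.

Add $0=\int_I(Qe^v)_x\,dx$ to the drift. On $I_j$ write $u=U_j+\ell_jp$. Then
\begin{gather*}
v_x=\ell_j(p-\partial_zY_j),\qquad Q_x=\rho_j(\partial_zq_j+d_j),\\
A(u)-Q=\frac{\rho_j}{\ell_j}\big(A_j(p)-q_j-d_jz\big).
\end{gather*}
So the integrand on $I_j$ is exactly $\rho_je^v$ times the left side of \eqref{glue}. The drift is therefore at most $-\eta\rho_0\int_{I_0}e^v\,dx$. Since $W\ge0$, localization gives
\[
\eta\rho_0\,\E\int_0^\infty\!\!\int_{I_0}e^v\,dx\,dt\le W(0)<\infty .
\]
As $v-h$ is bounded on $I_0$, the integral remains finite with $h$ in place of $v$.

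\emph{Step 3.} Because $A$ is odd and $f$ is even, $-h(t,x+L)$ satisfies \eqref{HJ} on $I$ with $-u(t,x+L)$, $-f$ and $\gamma_j^-$ in place of $u$, $f$ and $\gamma_j^+$. Steps 1 and 2 apply to it, with the lower sign in \eqref{glue}. Thus
\[
\E\int_0^\infty\!\!\int_{I_0}\big(e^{h(t,x)}+e^{-h(t,x+L)}\big)\,dx\,dt<\infty .
\]
Since $h(t,x)-h(t,x+L)\ge-\|u(t)\|_1$, the integrand is at least $2e^{-\|u(t)\|_1/2}$. This proves \eqref{escape}.

Finally, suppose that $\mu$ is an invariant probability measure, and let $\varphi(u)=e^{-\|u\|_1/2}$. By \eqref{escape} and dominated convergence,
\[
\la\mu,\varphi\ra=\Big\la\mu,\frac1T\int_0^TP_t\varphi\,dt\Big\ra\longrightarrow0\qquad(T\to\infty).
\]
This is impossible, because $\varphi>0$. \qed

\end{document}
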